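\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{define}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}

\begin{document}

\title{Strong solutions and finite-time discontinuities for parabolic equations whose growth depends on the solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the homogeneous Dirichlet problem for the equation
\[
u_t-\dv\left(|\nabla u|^{p-2}\nabla u+a|\nabla u|^{q-2}\nabla u\right)=f\quad\text{in }\Omega\times(0,T),\qquad \Omega\subset\R^N,\quad N\ge2,
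\]
in which $p$, $q$, $a$ depend pointwise on the unknown $u$. We show that the space dimension is the threshold for regularity. If $p>N$ and $q-p<2(\min p-N)/(N+1)$, smooth data produce a unique strong solution with bounded gradient, and $p,q,a$ may also depend on $(x,t)$. If $a\equiv0$ and $p(u)$ is any nonconstant exponent that takes a value below $N$, some smooth initial function in a ball produces a solution that becomes discontinuous in finite time. If $p$ also reaches $N$, the problem may have no strong solution, however small the oscillation of $p$. Discontinuities also form for constant exponents $p<N$, $q>p$ and $a=u_+^\alpha$, however small the gap $q-p$. The singular solutions are global entropy solutions, which we prove to exist and be unique for arbitrary exponents $p(u),q(u)>1$. All results hold for the nondegenerate flux as well.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain of class $C^\infty$. Write $Q_T=\Omega\times(0,T)$ and $z=(x,t)$. The subject of this paper is the problem
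\begin{equation}\label{main}
u_t-\dv\A(z,u,\nabla u)=f(z)\ \text{ in }Q_T,\qquad u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0,
\end{equation}
with the double phase flux
\begin{equation}\label{flux}
\A(z,s,\xi)=\gamma_\epsilon(z,s,|\xi|)\,\xi,\qquad
\gamma_\epsilon(z,s,g)=(\epsilon^2+g^2)^{\frac{p(z,s)-2}{2}}+a(z,s)(\epsilon^2+g^2)^{\frac{q(z,s)-2}{2}}.
\end{equation}
The parameter $\epsilon\in[0,1]$ is fixed. The growth of the flux at a point depends on the value of the solution there. The basic example is the evolution $p(u)$-Laplace equation
\begin{equation}\label{pu}
u_t=\dv\left(|\nabla u|^{p(u)-2}\nabla u\right).
\end{equation}
Such a dependence occurs in the models that motivate variable growth: in the thermistor problem \cite{Zh} and in thermo-rheological flows \cite{AR} the exponent is a function of the unknown temperature. We ask whether the theory built for prescribed exponents survives this feedback.

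\subsection{Previous work}

Suppose first that $p,q,a$ are given functions of $z$. Arora and Shmarev \cite{AS} constructed strong solutions, that is, finite energy solutions with $u_t\in L^2(Q_T)$. They assume that $p,q,a$ are Lipschitz and
\[
\frac{2N}{N+2}<p\le q<p+\frac{2\min p}{(N+2)\min p+2N}.
\]
Their later papers \cite{AS2,AS3} widen the gap and add second-order and Calder\'on--Zygmund estimates. For $a\equiv0$ and a regular exponent $p(z)$, H\"older continuity of solutions and of their gradients is proved in \cite{AZ,BD}. For constant exponents $2\le p<q\le p+\alpha$ and an $\alpha$-H\"older coefficient $a(z)$, bounded solutions are H\"older continuous \cite{KMS}. Lipschitz estimates are obtained in \cite{SS}. In this theory, regular coefficients and a small gap lead to regular solutions.

Much less is known when the growth depends on $u$. Andreianov, Bendahmane and Ouaro \cite{ABO} and Chipot and de Oliveira \cite{CO} studied the stationary $p(u)$-Laplacian for $p>N$. The first paper develops an $L^1$ theory, and the second proves existence and discusses uniqueness. Colombo, Kim and Shahgholian \cite{CKS} proved H\"older continuity of minimizers of an energy whose exponent jumps across a level set. Evolution problems have been treated mainly in the nonlocal form, where $p$ depends on an integral functional of $u$ and is therefore constant in space; see Antontsev and Shmarev \cite{AnS1,AnS2}. We know of no earlier theorem on the regularity, or the loss of regularity, of solutions to \eqref{pu} in several space dimensions.

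Interior gradient blow-up is known for semilinear equations with a gradient term of superquadratic power growth \cite{AF,FL}. Equation \eqref{pu} is of a different kind. It has divergence form, no source and a bounded ellipticity ratio, and it violates the natural growth conditions only by a logarithm.

\subsection{Description of results}

For \eqref{pu} with a nonconstant exponent we prove the following.
\begin{itemize}
\item If $p>N$, every smooth initial function produces a global strong solution with bounded gradient. The oscillation of $p$ is not restricted.
\item If $\inf p<N$, there is a smooth radial initial function in a ball for which $u(0,t)$ jumps at a positive time.
\item If $\inf p<N\le\sup p$, this function can be chosen so that the problem has no strong solution.
\end{itemize}
For a nonconstant real-analytic $p$, all solutions with smooth data in a ball are continuous if and only if $p\ge N$. Degeneracy plays no role. For instance, the equation
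\[
u_t=\dv\left((1+|\nabla u|^2)^{\frac{\delta\sin u}{2}}\nabla u\right)
\]
creates discontinuities from smooth data for every $\delta\in(0,1)$ and every $N\ge2$, although it is the heat equation when $\delta=0$. The double phase equation with $a=u_+^\alpha$ behaves in the same way for all constant exponents with $p<N$ and $q>p$, so no gap condition restores continuity. The phenomenon is parabolic: the corresponding resolvent equation has Lipschitz solutions for all exponents (Lemma \ref{le:res}).

The mechanism can be described informally. Let a region of high exponent surround a hole of low exponent. At large gradients the first region diffuses much faster, so it invades the hole behind a thin front. If the exponent is below $N$, a point has zero capacity, and the front keeps a positive height until the hole closes. This resembles the focusing solution of the porous medium equation \cite{AG}, but that solution remains H\"older continuous.

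The proof compares the steepness of the solution with that of a family of profiles, in the spirit of intersection comparison \cite{Ga}. We have no exact solutions to compare with. The main step is to construct a family whose members are ordered and whose outer parts move faster than their inner parts (Lemma \ref{le:family}). For $p>N$ we combine an $L^1$ estimate of $u_t$ with Morrey's inequality and the method of Ishii and Lions \cite{IL}.

\section{The function spaces}

We assume throughout that
\begin{equation}\label{hyp}
p,q,a\in C^3(\R^{N+2}),\qquad 1<p\le q,\qquad a\ge0.
\end{equation}
When $a\equiv0$ we put $q=p$. The flux is called \emph{autonomous} if $p,q,a$ depend on $s$ only.

The energy space depends on the solution. For $v\in L^\infty(Q_T)$ let
\[
\mathcal W_v=\left\{\psi\in L^\infty(Q_T)\cap L^1(0,T;W^{1,1}_0(\Omega)):\ |\nabla\psi|^{p(z,v)}+a(z,v)|\nabla\psi|^{q(z,v)}\in L^1(Q_T)\right\}.
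\]
This is a linear space. It contains the space $W^{1,\infty}_0(\Omega)$ of Lipschitz functions vanishing on $\partial\Omega$. It is also stable under the truncations $\T_k$, where
\[
\T_k(s)=\max\{-k,\min\{s,k\}\},\qquad \Theta_k(s)=\int_0^s\T_k(\sigma)\,d\sigma,\qquad k>0.
\]
If $u,\psi\in\mathcal W_u$, then $\A(z,u,\nabla u)$ and $\A(z,u,\nabla u)\cdot\nabla\psi$ are integrable by Young's inequality. We never use density of smooth functions in $\mathcal W_u$.

\section{Assumptions and main results}

Let $u_0\in L^\infty(\Omega)$, $f\in L^\infty(Q_T)$ and $M=\|u_0\|_\infty+T\|f\|_\infty$. The data are called \emph{smooth} if $u_0\in C_c^\infty(\Omega)$ and $f\in C^1(\overline Q_T)$. The first definition below adapts that of \cite{AS}, and the second follows \cite{B6}.

\begin{define}
A function $u\in\mathcal W_u$ is a \textbf{strong solution} of \eqref{main} if $u_t\in L^2(Q_T)$, $u(\cdot,0)=u_0$, and
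\begin{equation}\label{strong}
\int_{Q_T}\left(u_t\psi+\A(z,u,\nabla u)\cdot\nabla\psi\right)dz=\int_{Q_T}f\psi\,dz\qquad\text{for all }\psi\in\mathcal W_u.
\end{equation}
\end{define}

\begin{define}
Let the flux be autonomous. A function $u\in\mathcal W_u\cap C([0,T];L^1(\Omega))$ is an \textbf{entropy solution} of \eqref{main} if it solves the equation in the sense of distributions, $u(\cdot,0)=u_0$, and
\begin{equation}\label{entropy}
\int_\Omega\Theta_k(u-v)\,dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Omega\A(u,\nabla u)\cdot\nabla\T_k(u-v)\,dz\le\int_{t_1}^{t_2}\!\!\int_\Omega f\,\T_k(u-v)\,dz
\end{equation}
for all $v\in W^{1,\infty}_0(\Omega)$, $k>0$ and $0\le t_1<t_2\le T$.
\end{define}

For an autonomous flux, every strong solution is an entropy solution: take $\psi=\T_k(u-v)\chi_{(t_1,t_2)}$ in \eqref{strong}.

\begin{thm}\label{th:strong}
Let the data be smooth, and let $\mathcal K=\overline Q_T\times[-M,M]$. Suppose that
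\begin{equation}\label{gap}
p_0:=\min_{\mathcal K}p>N,\qquad \max_{\mathcal K}\,(q-p)<\frac{2(p_0-N)}{N+1}.
\end{equation}
Then \eqref{main} has a unique strong solution, and $|\nabla u|\in L^\infty(Q_T)$.
\end{thm}

\begin{thm}\label{th:entropy}
Let the flux be autonomous. For all bounded data, \eqref{main} has a unique entropy solution. Two such solutions satisfy
\begin{equation}\label{contr}
\sup_{(0,T)}\|u-\tilde u\|_{1,\Omega}\le\|u_0-\tilde u_0\|_{1,\Omega}+\|f-\tilde f\|_{1,Q_T}.
\end{equation}
If the data are smooth and $\{s:p(s)>N\}$ is dense in $\R$, then $u\in C(\overline Q_T)$.
\end{thm}

The next theorem is the main result.

\begin{thm}\label{th:jump}
Let $\Omega$ be a ball centered at the origin, $f\equiv0$, $T>0$ and $\epsilon\in[0,1]$. Consider either of the following autonomous fluxes:
\begin{itemize}
\item[\rm(i)] $a\equiv0$ and $p=p(s)$ is not constant; put $p^-=\inf p$, $p^+=\sup p$;
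\item[\rm(ii)] $p<q$ are constants and $a(s)=s_+^\alpha$ with $\alpha>3$; put $p^-=p$, $p^+=q$.
\end{itemize}
Suppose that $p^-<N$. Then there are a radial $u_0\in C_c^\infty(\Omega)$, a time $T_*\in(0,T)$ and numbers $s'<s''$ such that the entropy solution satisfies
\[
u(\cdot,t)\le s'\ \text{ near }x=0\ \text{ for each }t<T_*,\qquad u(\cdot,T_*)\ge s''\ \text{ near }x=0.
\]
In particular, $u$ is discontinuous at $(0,T_*)$. If, in addition,
\begin{equation}\label{nostrong}
\min\{p^+,N\}>1+N\,\frac{p^--1}{p^-},
\end{equation}
then $u_0$ can be chosen so that $u_t\notin L^2(Q_T)$, and \eqref{main} has no strong solution.
\end{thm}

The condition $\alpha>3$ serves only to meet \eqref{hyp}. Inequality \eqref{nostrong} holds whenever $p^-<N\le p^+$. The three theorems therefore give the following.

\begin{cor}
Let $\Omega$ be a ball, $a\equiv0$, and let $p=p(s)$ be nonconstant.
\begin{itemize}
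\item[\rm(a)] If $p>N$, a strong solution exists for all smooth data. If $\inf p<N\le\sup p$, it fails to exist for some smooth data.
\item[\rm(b)] Suppose that $\{s:p(s)=N\}$ has empty interior. Then the entropy solution is continuous for all smooth data if and only if $p\ge N$.
\end{itemize}
\end{cor}

We do not decide whether strong solutions always exist when $\min p=N$, or when $p^-<N$ and \eqref{nostrong} fails. We do not claim that the bound on $q-p$ in \eqref{gap} is optimal.

\medskip
The paper is organized as follows. Section \ref{sec:aux} contains three auxiliary facts. In Section \ref{sec:reg} we introduce uniformly parabolic approximations, and in Section \ref{sec:est} we estimate their solutions. Theorems \ref{th:strong} and \ref{th:entropy} are proved in Section \ref{sec:ex}, and Theorem \ref{th:jump} in Section \ref{sec:jump}.

\medskip
\noindent\textbf{Notation.} The letters $c,C$ denote positive constants that may change between occurrences. They do not depend on the approximation index $j$. We write $\|\cdot\|_{r,E}$ for the norm of $L^r(E)$, $B_R$ for the ball of radius $R$ about the origin, and $A(z,s,g)=\gamma_\epsilon(z,s,g)g$ for the modulus of the flux. We set $\sign0=0$.

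\section{Auxiliary propositions}\label{sec:aux}

The flux is strictly monotone in $\xi$. It is Lipschitz in $s$ when $(z,s,\xi)$ stays in a bounded set, also for $\epsilon=0$. The next lemma uses only these two properties.

\begin{Lem}\label{le:kato}
Let $v,w$ be bounded functions on a bounded domain of the variable $x$ or $z$. Suppose that $|\nabla v|\in L^\infty$ and that $|\nabla w|$ and $\A(z,w,\nabla w)\cdot\nabla w$ are integrable. Then
\[
\liminf_{k\to0}\frac1k\int\left(\A(z,w,\nabla w)-\A(z,v,\nabla v)\right)\cdot\nabla\T_k(w-v)\ge0.
\]
The same is true with $\T_k((w-v)_+)$ in place of $\T_k(w-v)$.
\end{Lem}

\begin{proof}
By monotonicity, the integral does not increase if $\A(z,w,\nabla w)$ is replaced by $\A(z,w,\nabla v)$. Hence it is at least $-Ck\int_{\{0<|w-v|<k\}}|\nabla(w-v)|=o(k)$.
\end{proof}

In the usual way, the lemma yields the comparison principle for classical sub- and supersolutions, and inequality \eqref{contr} for classical solutions.

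The next fact is a simple case of results of Ghisi and Gobbino \cite{GG}.

\begin{Lem}\label{le:root}
If $\varphi\in C_c^\infty(\R^N)$ and $0<\beta\le1$, then $\int_{\{\nabla\varphi\ne0\}}|\nabla\varphi|^{\beta-1}|\nabla^2\varphi|\,dx<\infty$.
\end{Lem}

\begin{proof}
Fix an integer $n>1/\beta$. Let $\psi$ be the restriction of $\varphi_{x_i}$ to a line parallel to a coordinate axis. For $\delta\in(0,1]$, cover its support by $C\delta^{-1/n}$ intervals of length $\delta^{1/n}$. On each of them, a Taylor polynomial $P$ of degree $n-1$ satisfies $|\psi-P|\le C\delta$ and $\int|\psi'-P'|\le C\delta$. Moreover $\int_{\{|P|\le C\delta\}}|P'|\le C\delta$, since $P$ has at most $n$ intervals of monotonicity. Thus $\int_{\{|\psi|\le\delta\}}|\psi'|\le C\delta^{1-1/n}$. Summation over $\delta=2^{-l}$ bounds $\int_{\{\psi\ne0\}}|\psi|^{\beta-1}|\psi'|$, uniformly over the lines. It remains to apply Fubini's theorem and to recall that $\psi'=0$ a.e. on $\{\psi=0\}$.
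\end{proof}

\begin{pro}[B\'enilan \cite{Be}; see also {\cite[Ch.~4]{Ba}}]\label{pro:ben}
Let $\B$ be a densely defined accretive operator in $L^1(\Omega)$ such that $I+\tau\B$ has dense range for every $\tau>0$. Given $u_0\in L^1(\Omega)$ and $f\in L^1(Q_T)$, there is at most one $u\in C([0,T];L^1(\Omega))$ such that $u(0)=u_0$ and
\begin{equation}\label{integral}
\|u(t_2)-v\|_{1,\Omega}\le\|u(t_1)-v\|_{1,\Omega}+\int_{t_1}^{t_2}\!\!\int_\Omega(f-\B v)\sign(u-v)\,dz
\end{equation}
for all $v\in D(\B)$ and $0\le t_1<t_2\le T$.
\end{pro}

This is the uniqueness theorem for integral solutions, applied to the closure of $\B$, which is $m$-accretive.

\section{Regularized problem}\label{sec:reg}

Fix a smooth concave nondecreasing function $\varphi$ on $[0,\infty)$ which equals $g$ for $g\le1$ and is constant for $g\ge2$. For $j\in\mathbb N$ put
\[
\epsilon_j=\max\{\epsilon,1/j\},\qquad \gamma_j(z,s,g)=\gamma_{\epsilon_j}\big(z,s,j\varphi(g/j)\big),\qquad \A_j=\gamma_j\xi,\qquad A_j=\gamma_jg.
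\]
For $|\xi|\le j$ this is the flux \eqref{flux} with parameter $\epsilon_j$, and $\A_j\to\A$ locally uniformly. Let $(z,s)$ range over a compact set, and let $p_1>1$ be the minimum of $\min\{p,2\}$ on it. Since $0\le g\varphi'\le\varphi$, we have
\begin{equation}\label{struct}
c\gamma_j\le\partial_gA_j\le C\gamma_j,\qquad A_j\ge c\,g^{p_1-1}\quad\text{for }g\ge1.
\end{equation}
The matrix $\partial_\xi\A_j$ has the eigenvalue $\partial_gA_j$ in the direction of $\xi$ and the eigenvalue $\gamma_j$ on $\xi^\perp$.

Choose $u_{0j}\in C_c^\infty(\Omega)$, and $f_j\in C^\infty(\overline Q_T)$ vanishing near $\partial\Omega\times[0,T]$. We require that they converge to $u_0$ and $f$ in $L^1$, with $\|u_{0j}\|_\infty\le\|u_0\|_\infty$ and $\|f_j\|_\infty\le\|f\|_\infty$. For smooth data we take $u_{0j}=u_0$ and $|\partial_tf_j|\le C$. Consider the problem
\begin{equation}\label{reg}
\partial_tu_j-\dv\A_j(z,u_j,\nabla u_j)=f_j\ \text{ in }Q_T,\qquad u_j=0\ \text{ on }\partial\Omega\times(0,T),\qquad u_j(\cdot,0)=u_{0j}.
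\end{equation}
For fixed $j$ and bounded $s$, the equation is uniformly parabolic, and $\A_j$ and its derivatives in $(z,s)$ grow at most linearly in $\xi$. By \cite[Ch.~V, Th.~6.1]{LSU} there is a solution $u_j\in C^{2,1}(\overline Q_T)$. It is unique by Lemma \ref{le:kato}. We write $\Phi_j=\A_j(z,u_j,\nabla u_j)$.

\section{A priori estimates}\label{sec:est}

\subsection{A priori estimates I: arbitrary exponents}

\begin{Lem}\label{le:basic}
We have $|u_j|\le M$ and $\int_{Q_T}\Phi_j\cdot\nabla u_j\,dz\le C$. For all $t\in[0,T]$, $s\in\R$ and $k>0$,
\begin{equation}\label{level}
\int_{\{s<u_j(\cdot,t)<s+k\}}\Phi_j\cdot\nabla u_j\,dx\le k\left(C+\|\partial_tu_j(\cdot,t)\|_{1,\Omega}\right).
\end{equation}
If the data are smooth, then for all $\varkappa\in(0,1]$ and $\tau\le T$
\begin{equation}\label{ut}
\sup_{(0,\tau)}\|\partial_tu_j\|_{1,\Omega}\le C+C\int_{Q_\tau}\frac{\varkappa|\partial_s\A_j|^2+\varkappa^{-1}|\partial_t\A_j|^2}{\gamma_j}\,dz,
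\end{equation}
where the integrand is evaluated along $u_j$ and $C$ is independent of $\varkappa$. In particular, for smooth data and an autonomous flux,
\begin{equation}\label{ut-aut}
\sup_{(0,T)}\|\partial_tu_j\|_{1,\Omega}\le C.
\end{equation}
\end{Lem}

\begin{proof}
The first two bounds follow from comparison with $\pm(\|u_0\|_\infty+t\|f\|_\infty)$ and from testing with $u_j$. For \eqref{level}, test at time $t$ with $\int_0^{u_j}\chi_{(s,s+k)}$, whose modulus is at most $k$.

By difference quotients, $w=\partial_tu_j$ belongs to $L^2(0,T;W^{1,2}_0(\Omega))$ and solves
\[
w_t=\dv\left(\partial_\xi\A_j\nabla w+w\,\partial_s\A_j+\partial_t\A_j\right)+\partial_tf_j.
\]
Test with $J'(w)$, where $J(w)=(\varkappa^2+w^2)^{1/2}$. We have $|J'|\le1$, $0<J''\le1/\varkappa$ and $w^2J''\le\varkappa$. Young's inequality and \eqref{struct} then give \eqref{ut}, provided that $\|w(\cdot,0)\|_{1,\Omega}\le C$. This holds by Lemma \ref{le:root}, because almost everywhere
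\[
|w(\cdot,0)|\le C+C|\nabla u_0|^{p_1-2}|\nabla^2u_0|\chi_{\{\nabla u_0\ne0\}}.
\]
In the autonomous case, let $\varkappa\to0$ with $j$ fixed.
\end{proof}

\subsection{A priori estimates II: the case $p>N$}

\begin{Lem}\label{le:lip}
Under the conditions of Theorem \ref{th:strong}, for all large $j$
\[
\|\nabla u_j\|_{\infty,Q_T}+\|\partial_tu_j\|_{2,Q_T}\le C.
\]
\end{Lem}

\begin{proof}
We drop the index $j$ from $u_j$ and $\gamma_j$. Let $\tau\le T$ be such that $L:=\|\nabla u\|_{\infty,Q_\tau}\le j$. We show that $L\le C$, with $C$ independent of $\tau$ and $j$. For large $j$, continuity in time then allows us to take $\tau=T$. Assume that $L$ is large.

\textbf{Step 1: large slopes occur only over short distances.} Fix $\delta$ strictly between the two sides of the second inequality in \eqref{gap}. Then
\[
\lambda:=\frac{p_0-1-\delta}{N-1}>1+\frac\delta2.
\]
Let $\partial$ stand for a first derivative in $x$, $t$ or $s$. Since $a\ge0$ and $a\in C^2$, we have $|\partial a|\le C\sqrt a$ on compact sets. Also $\sqrt a\,\rho^{q-2}\le(\rho^{p-2}+a\rho^{q-2})\rho^{(q-p)/2}$ for $\rho>0$. Hence, in a neighborhood of $\mathcal K$,
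\begin{equation}\label{dgamma}
|\partial\gamma|\le C\gamma\,g^{\delta/2}\quad\text{for }1\le g\le j,\qquad g^2|\partial\gamma|^2\le C\gamma\quad\text{for }g\le1.
\end{equation}
Now \eqref{ut} with $\varkappa=1$ and the energy estimate give $\|u_t\|_{1,\Omega}\le CL^\delta$ for $t\le\tau$.

Extend $u$ by zero outside $\Omega$. Let $r=|x-y|>0$ and suppose that $k:=u(x,t)-u(y,t)\ge Lr/4$. Apply Morrey's inequality, in a ball of radius $r$ containing $x$ and $y$, to the truncation of $u(\cdot,t)$ between the levels $u(y,t)$ and $u(x,t)$. Since $|\nabla u|^{p_0}\le1+\Phi_j\cdot\nabla u$, inequality \eqref{level} yields
\[
k^{p_0}\le Cr^{p_0-N}(kL^\delta+r^N).
\]
For large $L$ the term $Cr^{p_0}$ is absorbed on the left. Therefore
\begin{equation}\label{short}
|u(x,t)-u(y,t)|\ge\tfrac14L|x-y|\quad\Longrightarrow\quad|x-y|\le CL^{-\lambda}.
\end{equation}

\textbf{Step 2: the boundary.} Choose $\beta\in(0,1)$ with $\lambda(1-\beta)>1+\delta/2$, and set $\omega(r)=\frac L2(r-r^{1+\beta})$. Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Fix $r_0$ so that $\omega'\ge L/4$ on $[0,r_0]$ and $d$ is smooth on $\{d\le r_0\}$. Where $L/4\le|\nabla u|\le L/2$ we have $\gamma\ge1$, and \eqref{dgamma} gives
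\begin{equation}\label{nondiv}
\left|u_t-\tr(\partial_\xi\A_j\nabla^2u)\right|\le C\gamma L^{2+\delta/2}.
\end{equation}
Suppose that $u-\omega(d)$ has a positive maximum on $\{d\le r_0\}\times[0,\tau]$, attained at $(x,t)$. Then $t>0$, and $0<r:=d(x)\le CL^{-\lambda}<r_0$ by \eqref{short}. At this point \eqref{nondiv} gives
\[
0\le u_t\le\gamma L\left(-cr^{\beta-1}+CL^{1+\delta/2}\right)<0,
\]
a contradiction. The same argument applies to $-u$. Thus $|u|\le\omega(d)$ for $d\le r_0$.

\textbf{Step 3: the interior.} Suppose that $u(x,t)-u(y,t)-\omega(|x-y|)$ has a positive maximum over $x,y\in\overline\Omega$, $|x-y|\le r_0$, $t\le\tau$. At the maximum $t>0$, both points lie in $\Omega$ by Step 2, and $0<r:=|x-y|\le CL^{-\lambda}$. Both gradients equal $\omega'(r)n$, where $n=(x-y)/r$. The second-order conditions give $u_{nn}(x)\le\omega''(r)$, $-u_{nn}(y)\le\omega''(r)$, and
\[
\gamma^xu_{\zeta\zeta}(x)-\gamma^yu_{\zeta\zeta}(y)\le\frac{\omega'(r)}{r}\left(\sqrt{\gamma^x}-\sqrt{\gamma^y}\right)^2\qquad\text{for unit vectors }\zeta\perp n.
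\]
Here $\gamma^x,\gamma^y$ are the values of $\gamma$ at the two points, and we varied $(x,y)$ in the direction $(\sqrt{\gamma^x}\zeta,\sqrt{\gamma^y}\zeta)$. Since $|u(x,t)-u(y,t)|\le Lr$, estimate \eqref{dgamma} gives $|\log(\gamma^x/\gamma^y)|\le CL^{1+\delta/2}r\le1$. By \eqref{nondiv},
\[
0\le u_t(x,t)-u_t(y,t)\le\gamma^xL\left(-cr^{\beta-1}+CL^{2+\delta}r+CL^{1+\delta/2}\right)<0.
\]
So there is no positive maximum, and $|\nabla u|\le L/2$ in $Q_\tau$. This contradicts the definition of $L$ and proves the gradient bound.

Finally, test \eqref{reg} with $u_t$. The function $H=\int_0^gA_j$ and its derivatives $\partial_tH$, $\partial_sH$ are now bounded along $u$. Hence $\|u_t\|_{2,Q_T}^2\le C+C\|u_t\|_{1,Q_T}$.
\end{proof}

\subsection{A priori estimates III: the resolvent equation}

The next lemma rests on a maximum principle of Bernstein type for the modulus of the flux.

\begin{Lem}\label{le:res}
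Let the flux be autonomous, $h\in C_c^\infty(\Omega)$ and $\tau>0$. Then the equation $v-\tau\dv\A(v,\nabla v)=h$ has a weak solution $v\in W^{1,\infty}_0(\Omega)$ with $|v|\le\|h\|_\infty$.
\end{Lem}

\begin{proof}
Put $H=\|h\|_\infty$. With $\A_j$ in place of $\A$, the Dirichlet problem has a solution $v_j\in C^2(\overline\Omega)\cap C^3(\Omega)$ with $|v_j|\le H$; see \cite[Ch.~4, \S8]{LU}. We bound $S=A_j(v_j,|\nabla v_j|)$.

Let $d$ be the distance to $\partial\Omega$. Define $\psi$ by $\psi(0)=0$ and $A_j(\psi(d),\psi'(d))=K(2-d/\delta)$. For $d\le\delta$ and a small $\delta=\delta(\Omega)$,
\[
\dv\A_j\big(\psi(d),\nabla\psi(d)\big)=-K/\delta+K(2-d/\delta)\Delta d\le-K/(2\delta).
\]
Take $K\ge2\delta H/\tau$ so large, independently of $j$, that $\psi$ reaches $H$ at some $d_j\le\delta$. By comparison, $v_j\le\psi(d)$ on $\{d\le d_j\}$. There is an analogous barrier from below. Hence $S\le2K$ on $\partial\Omega$.

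Suppose that $S$ has a positive interior maximum. Near the maximum point put $g=|\nabla v_j|$, $n=\nabla v_j/g$, $\Pi=I-n\otimes n$ and $\partial_n=n\cdot\nabla$. Since $\Pi\nabla v_j=0$,
\[
\partial_nn=\frac{\Pi\nabla g}{g}=\frac{\Pi\nabla S}{g\,\partial_gA_j},\qquad
\partial_n\dv n=\dv(\partial_nn)-\frac{|\Pi\,\nabla^2v_j\,\Pi|^2}{g^2}.
\]
Apply $\partial_n$ to the equation $v_j-h=\tau\dv(Sn)$. At the maximum point $\nabla S=0$ and $\nabla^2S\le0$, so
\[
\frac{g-\partial_nh}{\tau}=\nabla^2S\,n\cdot n+S\,\frac{\tr(\Pi\nabla^2S)}{g\,\partial_gA_j}-S\,\frac{|\Pi\,\nabla^2v_j\,\Pi|^2}{g^2}\le0.
\]
Thus $g\le\|\nabla h\|_\infty$ at this point. In all cases $S\le C$, and $|\nabla v_j|\le C$ by \eqref{struct}.

A subsequence converges uniformly to some $v\in W^{1,\infty}_0(\Omega)$. Testing with $v_j-v$ gives
\[
\int_\Omega\left(\A(v,\nabla v_j)-\A(v,\nabla v)\right)\cdot\nabla(v_j-v)\,dx\to0.
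\]
By strict monotonicity $\nabla v_j\to\nabla v$ in measure, so $v$ is a solution.
\end{proof}

\section{Existence and uniqueness}\label{sec:ex}

\subsection{Strong solutions. Proof of Theorem \ref{th:strong}}

By Lemma \ref{le:lip}, a subsequence of $u_j$ converges in $C([0,T];L^2(\Omega))$ to a function $u$ with $|\nabla u|\in L^\infty(Q_T)$, and $\partial_tu_j\rightharpoonup u_t$ in $L^2(Q_T)$. Testing \eqref{reg} with $u_j-u$ gives $\int_{Q_T}\Phi_j\cdot\nabla(u_j-u)\,dz\to0$. As in Lemma \ref{le:res}, it follows that $\nabla u_j\to\nabla u$ in measure. The fluxes are bounded, so \eqref{strong} holds for every bounded $\psi\in L^1(0,T;W^{1,1}_0(\Omega))$.

Let $w$ be another strong solution. The function $k^{-1}\T_k(w-u)\chi_{(0,t)}$ is admissible in both identities. Subtract them and let $k\to0$. Lemma \ref{le:kato} gives $\|(w-u)(\cdot,t)\|_{1,\Omega}\le0$. \qed

\subsection{Entropy solutions. Proof of Theorem \ref{th:entropy}}

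\textbf{Step 1: uniqueness.} Let $\B v=-\dv\A(v,\nabla v)$, defined for those $v\in W^{1,\infty}_0(\Omega)$ for which this distribution is a bounded function. The operator $\B$ is accretive in $L^1(\Omega)$ by Lemma \ref{le:kato}, and $I+\tau\B$ has dense range by Lemma \ref{le:res}. If $v+\tau\B v=h\in C_c^\infty(\Omega)$, monotonicity gives
\[
\|v-h\|_{2,\Omega}^2=\tau\int_\Omega\A(v,\nabla v)\cdot\nabla(h-v)\,dx\le\tau\int_\Omega A(v,|\nabla h|)|\nabla h|\,dx\le C(h)\tau.
\]
Hence $D(\B)$ is dense. Take $v\in D(\B)$ in \eqref{entropy}, divide by $k$, and let $k\to0$. Lemma \ref{le:kato} gives \eqref{integral}, and Proposition \ref{pro:ben} gives uniqueness.

\textbf{Step 2: compactness.} By Lemma \ref{le:basic} and \eqref{struct}, $\nabla u_j$ is bounded in $L^{p_1}(Q_T)$. The fluxes $\Phi_j$ are equi-integrable: they are bounded on $\{|\nabla u_j|\le K\}$, and their $L^1$ norms on the complement are at most $C/K$. By \cite[Cor.~4]{Si}, the sequence $u_j$ is relatively compact in $L^1(Q_T)$.

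It is also equicontinuous in $C([0,T];L^1(\Omega))$. To see this, use \eqref{contr} to compare $u_j$ with the solution of the $j$-th equation with the fixed smooth data $u_{0i},f_i$, and apply \eqref{ut-aut} to the latter. Thus, along a subsequence,
\[
u_j\to u\ \text{ in }C([0,T];L^1(\Omega)),\qquad \nabla u_j\rightharpoonup\nabla u\ \text{ in }L^{p_1},\qquad \Phi_j\rightharpoonup\Phi,\quad|\Phi_j|\rightharpoonup\Psi\ \text{ in }L^1,
\]
and $u_t=\dv\Phi+f$. We may also assume that $\min\{1,|\nabla u_j-\nabla u|\}$ converges weakly-$*$ in $L^\infty$ to a function $\mathfrak e$.

\textbf{Step 3: convergence of the gradients.} We show that $\mathfrak e=0$ by a localized form of the truncation argument of Boccardo and Murat \cite{BM}. Let $z_0$ be a Lebesgue point of $\nabla u,\Phi,\Psi,\mathfrak e$ with respect to the cylinders $Z_r=\{|x-x_0|<r,\ |t-t_0|<r^2\}$. Put $\xi=\nabla u(z_0)$. By the parabolic Poincar\'e inequality, there is an affine function $l=l_r(x)$ with gradient $\xi$ such that
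\[
\int_{Z_r}|u-l|\,dz\le Cr\int_{Z_r}\left(|\nabla u-\xi|+|\Phi-\Phi(z_0)|+r|f|\right)dz=o(r)|Z_r|.
\]
Fix $\delta>0$ and put $k=\delta r$. Let $\eta$ be a standard cutoff in $Z_r$, equal to $1$ on $Z_{r/2}$, and let
\[
E_j=(\Phi_j-\A_j(u_j,\xi))\cdot(\nabla u_j-\xi)\ge0.
\]
Testing \eqref{reg} with $\eta\T_k(u_j-l)$, we find
\[
\begin{split}
\limsup_{j\to\infty}\int_{Z_{r/2}\cap\{|u_j-l|<k\}}E_j\,dz
&\le C\int_{Z_r}\left(\frac{k|u-l|}{r^2}+\frac kr\Psi+k|f|+|\nabla u-\xi|\right)dz\\
&\le(C\delta+o(1))|Z_r|
\end{split}
\]
as $r\to0$, with $C$ depending on $z_0$. Moreover, $\limsup_j|Z_r\cap\{|u_j-l|\ge k\}|=o(1)|Z_r|$. For each $\beta>0$ and large $j$, strict monotonicity gives $E_j\ge c(\beta)>0$ wherever $|\nabla u_j-\xi|\ge\beta$. Letting $r\to0$, we obtain $\mathfrak e(z_0)\le\beta+C\delta/c(\beta)$. Now let $\delta\to0$ and then $\beta\to0$.

So $\nabla u_j\to\nabla u$ a.e. along a subsequence, and $\Phi=\A(u,\nabla u)$. By Fatou's lemma, $u\in\mathcal W_u$. To obtain \eqref{entropy}, test \eqref{reg} with $\T_k(u_j-v)$. Fatou's lemma applies to the nonnegative term $(\Phi_j-\A_j(u_j,\nabla v))\cdot\nabla\T_k(u_j-v)$, and the remaining terms converge. By uniqueness, the whole sequence $u_j$ converges in $C([0,T];L^1(\Omega))$. Inequality \eqref{contr} passes to the limit.

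\textbf{Step 4: continuity.} For smooth data, \eqref{level}, \eqref{ut-aut} and Fatou's lemma give
\[
\int_\Omega|\nabla u|^{p(u)}\,dx\le C\qquad\text{for a.e. }t.
\]
Let $I$ be a closed interval on which $p>N$, and let $u_I$ be the truncation of $u$ between its endpoints. Then $u_I$ is bounded in $L^\infty(0,T;W^{1,r}(\Omega))$ for some $r>N$, and it belongs to $C([0,T];L^1(\Omega))$. Hence $u_I\in C(\overline Q_T)$.

Divide $[-M,M]$ into intervals of length $\delta$, and choose such an interval $I$, of positive length, inside each of them. The continuous function $-M+\delta\sum_I(u_I-\min I)/|I|$ differs from $u$ by at most $\delta$ almost everywhere. Letting $\delta\to0$ completes the proof. \qed

\section{Formation of discontinuities}\label{sec:jump}

We first choose levels $s_0<s_*$ and a number $\kappa$ with
\[
p(s_0)<\kappa<\min\{p^+,N\}.
\]
In case (ii), let $s_0=-1$ and $s_*=0$. In case (i), let $\kappa$ be a regular value of $p$. After replacing $u$ by $-u$ if necessary, $p$ takes the value $\kappa$ to the right of $s_0$. Let $s_*$ be the first such point. Then
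\begin{equation}\label{levels}
p(s_*)=\kappa,\qquad p'(s_*)>0,\qquad p<\kappa\ \text{ on }[s_0,s_*).
\end{equation}
By Sard's theorem, $p(s_0)$ and $\kappa$ can be taken arbitrarily close to $p^-$ and $\min\{p^+,N\}$, respectively.

\subsection{A family of profiles}

In this subsection $A(s,g)$ is the modulus of the flux \eqref{flux} with an arbitrary parameter $\epsilon\in(0,1]$, and $s\in[s_0-1,s_*+1]$. \emph{All constants and limits are uniform in $\epsilon$.} Put
\[
\nu=\frac{A}{gA_g},\qquad \mu=\frac{A_s}{gA_g},\qquad\text{so that}\qquad d\log g=\nu\,d\log A-\mu\,ds.
\]
There are constants with $0<\nu_1\le\nu\le\nu_2$. In case (i), $\mu=\frac\nu2p'(s)\log(\epsilon^2+g^2)$. In case (ii), $\mu\ge0$. In both cases
\begin{equation}\label{mu}
\mu\ge-C|\log(\epsilon^2+g^2)|,\qquad A_s\ge0\ \text{ for }g\ge1\text{ and }s\text{ near }s_*.
\end{equation}
For small $r>0$ we write
\[
Y=\log\frac1r,\qquad D=r\frac{\partial}{\partial r},\qquad b(r)=s_0-\frac1Y.
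\]
Thus $DY=-1$ and $Db=-Y^{-2}$. The profiles will rise from the curve $b$ toward the curve $W$ of the next lemma.

\begin{Lem}\label{le:W}
Let $\vartheta\in(0,1)$. There are smooth functions $W(r)$ and $\ell(r)>0$, independent of $\epsilon$, with the following properties, where $\sigma_0=A(W,W')$.
\begin{itemize}
\item[\rm(a)] As $r\to0$ we have $W\downarrow s_*$ and $W'\to\infty$, the functions $\ell$, $DW$, $D^2W$, $D^2\log\sigma_0$ tend to $0$, and both $Y^{-1}\log\sigma_0$ and $-D\log\sigma_0$ tend to $\kappa-1$.
\item[\rm(b)] For small $r$, $\ \ell(r)\le Y^\vartheta\,(W(er)-W(r))$.
\item[\rm(c)] Let $r$ be small, $b(r)\le s\le W(r)$, $rg\le Y^2$ and $A(s,g)\ge Y^{-19}\sigma_0(r)$. Then $s>W(r)-\ell(r)$ and $\mu(s,g)\ge cY$.
\end{itemize}
\end{Lem}

\begin{proof}
\emph{Case (i).} Take $W=s_*+Y^{-\vartheta/2}$ and $\ell=Y^{-1+\vartheta/4}$. Then $DW=\frac\vartheta2Y^{-1-\vartheta/2}$ and
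\[
\log\sigma_0=(p(W)-1)(Y+\log DW)+\tfrac12(p(W)-2)\log\left(1+\epsilon^2/W'^2\right).
\]
This gives (a) and (b). The hypotheses of (c) imply $r^{1-p(W)}\le Y^Cr^{1-p(s)}$. By \eqref{levels}, $p(W)-p(s)\ge c(W-s)$ for small $r$. Hence $W-s\le CY^{-1}\log Y<\ell$, and so $p'(s)\ge c$. The lower bound on $A(s,g)$ also forces $g\ge r^{-c}$. Therefore $\mu\ge cY$.

\emph{Case (ii).} Take $W=\ell=r^\delta$ with $\delta=(q-\kappa)/(\alpha+q-1)\in(0,1)$. Then $W^\alpha(W')^{q-1}=\delta^{q-1}r^{1-\kappa}$, while $(W')^{p-1}\le r^{1-p}$ is a power of lower order. This gives (a), and (b) is clear. In (c), the $p$-term of $A(s,g)$ is at most $Y^Cr^{1-p}$, so the $q$-term is at least $A(s,g)/2$. Hence $s>0=W-\ell$ and $\mu\ge\nu_1\alpha/(2s)\ge cr^{-\delta}\ge Y$.
\end{proof}

We now fix the parameters. First choose $m\ge1$ so that
\begin{equation}\label{m}
K:=\frac{m(N-\kappa)}{4}-1-2\nu_2\ge\frac{(N+2)\nu_2}{\nu_1}.
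\end{equation}
This is possible because $\kappa<N$. Next apply Lemma \ref{le:W} with some $\vartheta<\nu_1/(2m)$. Finally let $R_1$ be small and $R_0=R_1/e$. For $\lambda\in\R$ put
\[
F_0(r)=\frac{r^{N-1}\sigma_0}{(W-b)^3},\qquad F(r,\lambda)=\left(F_0^m+e^{-m\lambda}\right)^{1/m}.
\]
Define $U(r,\lambda)$ for $0<r\le R_1$ by
\begin{equation}\label{ode}
r^{N-1}A(U,U_r)=(U-b)_+^3\,F,\qquad U(R_1,\lambda)=W(R_1).
\end{equation}
Let
\[
V=r^{1-N}\partial_r\left(r^{N-1}A(U,U_r)\right)
\]
be the divergence of the flux of the radial function $U(\cdot,\lambda)$. The quotient $V/U_\lambda$ is the rate at which the equation drives a point of the profile across the family.

\begin{Lem}\label{le:family}
For every sufficiently small $R_1$ the following hold.
\begin{itemize}
\item[\rm(a)] $U\in C^2$, $U_r\ge0$, and $U_\lambda>0$ for $r<R_1$. For each $r$, $U(r,\lambda)\uparrow W(r)$ as $\lambda\to\infty$.
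\item[\rm(b)] $V\ge0$, and $V/U_\lambda$ is a $C^1$ function which is nondecreasing in $r\in(0,R_0]$.
\item[\rm(c)] For each $\lambda$ there is $r_\lambda\in(0,R_0)$, independent of $\epsilon$, such that for all $\lambda'\le\lambda$ the function $U(\cdot,\lambda')$ is constant on $(0,r_\lambda]$, with value at most $b(r_\lambda)$.
\end{itemize}
\end{Lem}

\begin{proof}
\textbf{Step 1: proof of (a), and notation.} Equation \eqref{ode} expresses $U_r$ as a nonnegative $C^2$ function of $(r,U,\lambda)$. Put $d=U-b$. Since $Dd=DU+Y^{-2}>0$, the set $\{d>0\}$ is an interval ending at $R_1$. To the left of it, $U$ is constant and $V=0$. Thus $U$ exists on $(0,R_1]$ and takes values in $[b(R_1),W(R_1)]$.

The right-hand side of \eqref{ode} is nonincreasing in $\lambda$, with negative derivative near $R_1$. The equation in variations therefore gives $U_\lambda>0$ for $r<R_1$. The function $W$ solves \eqref{ode} with $F_0$ in place of $F$. Near its graph over $[r,R_1]$ the differential equation is Lipschitz, uniformly in $\epsilon$. Continuous dependence now gives (a). It is also clear that $V/U_\lambda\in C^1$.

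On $\{d>0\}$ set
\[
X=DU,\qquad \eta=\frac3d,\qquad \theta=\frac{F_0^m}{F^m}\in(0,1),\qquad P_0=D\log F_0,
\]
\[
P_1=P_0\theta,\qquad P_2=\eta(X+Y^{-2}),\qquad P=P_1+P_2=D\log(d^3F).
\]
The functions $\nu,\mu$ are evaluated at $(U,U_r)$. By Lemma \ref{le:W}(a), $P_0\to N-\kappa$ and $DP_0\to0$. We may therefore assume that
\[
\tfrac12(N-\kappa)\le P_0\le N,\qquad|DP_0|\le P_0.
\]
We shall use the identities
\begin{equation}\label{ids}
\begin{gathered}
D\theta=mP_0\theta(1-\theta),\qquad \partial_\lambda\log F=\theta-1,\\
V=r^{-N}d^3FP>0,\qquad A(U,U_r)=\sigma_0\,\theta^{-1/m}\Big(\frac{d}{W-b}\Big)^3.
\end{gathered}
\end{equation}

\textbf{Step 2: flat points.} For fixed $\lambda$, call $r\le R_0$ \emph{flat} if $d>Y^{-6}$ and $X<Y^2$ at $r$. We claim that at a flat point
\begin{equation}\label{flat}
d\ge\tfrac12(s_*-s_0),\qquad \mu\ge cY,\qquad \theta\ge Y^{-1/2}.
\end{equation}
By \eqref{ids}, $A(U,U_r)\ge Y^{-19}\sigma_0$ at such a point. Lemma \ref{le:W}(c) gives $U>W-\ell$ and the first two inequalities.

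Suppose that $\theta(r)<Y^{-1/2}$, where $Y=Y(r)$. On $[r,er]$ we then have $\theta\le e^{mN}Y^{-1/2}$ and $W(r)-\ell(r)\le U\le W$. Hence $A(U,U_r)\ge cY^{1/(2m)}A(W,W')$ there. By the second part of \eqref{mu} and $\nu\ge\nu_1$, this implies $U_r\ge cY^{\nu_1/(2m)}W'$. Integrate over $[r,er]$ and use Lemma \ref{le:W}(b):
\[
cY^{\nu_1/(2m)}\big(W(er)-W(r)\big)\le U(er)-U(r)\le(1+Y^\vartheta)\big(W(er)-W(r)\big).
\]
This is impossible for small $R_1$, and \eqref{flat} follows.

\textbf{Step 3: the derivative of $V/U_\lambda$.} Differentiating \eqref{ode} in $r$ and in $\lambda$, we find
\begin{equation}\label{DX}
D\log X=1+\nu(P+1-N)-\mu X,\qquad D\log U_\lambda=(\nu\eta-\mu)X-\Gamma,
\end{equation}
where $\Gamma=\nu X(1-\theta)/U_\lambda>0$. Therefore
\[
E:=P\,D\log\frac{V}{U_\lambda}=DP+P\left(P-N-\nu\eta X+\mu X+\Gamma\right).
\]
Moreover,
\[
DP_1=\theta DP_0+mP_0(1-\theta)P_1,\qquad DP_2=\eta DX+2\eta Y^{-3}-\tfrac13P_2^2.
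\]
Insert $DX$ from \eqref{DX}. The terms $\nu\eta XP$ and $\eta\mu X^2$ cancel, and
\[
\begin{split}
E={}&\theta DP_0+mP_0(1-\theta)P_1+P^2-\tfrac13P_2^2-NP+P\Gamma\\
&+\eta X\big(1-\nu(N-1)\big)+2\eta Y^{-3}+(P_1+\eta Y^{-2})\mu X.
\end{split}
\]
With $C_1=N+\nu_2(N-1)$ we obtain
\begin{equation}\label{E}
E\ge P_1\big[mP_0(1-\theta)+\Gamma-N-1\big]+P_2\left(\tfrac23P_2-C_1\right)+(P_1+\eta Y^{-2})\mu X.
\end{equation}
To prove (b), we show that $E>0$ at every $r\le R_0$ with $d>0$.

\textbf{Step 4: points which are not flat.} Since $U_r=X/r$, the first part of \eqref{mu} gives
\[
(\mu X)_-\le C+CX(Y+\log_+X).
\]
Also $\eta\ge c$ and $P_1\le N$. If $X\ge Y^2$, then $P_2\ge\eta X\ge cY^2$, and the negative part of the last term in \eqref{E} is at most $C\eta X^{3/2}\le CP_2^2/Y$. If $X<Y^2$ and $d\le Y^{-6}$, then $P_2\ge Y^4$, and that negative part is at most $CY^3P_2\le CP_2^2/Y$. In both cases the term $\frac23P_2^2$ dominates for small $R_1$, so $E>0$.

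\textbf{Step 5: the sign at flat points.} We first show that the square bracket in \eqref{E} is at least $1$. If $\theta\le1/2$, this follows from \eqref{m}.

Let $\theta>1/2$ at the flat point $r$. Since $\theta$ and $d$ are increasing, \eqref{flat} gives $\theta>1/2$ and $\eta Y^{-2}\le1$ on all of $[r,R_1]$. On this interval the function $\zeta=U_\lambda/(X(1-\theta))\ge0$ satisfies, by \eqref{ids} and \eqref{DX},
\[
D\zeta=\left(mP_0\theta-1-\nu(P_1+\eta Y^{-2}+1-N)\right)\zeta-\nu\ge K\zeta-\nu_2.
\]
Since $\zeta(R_1)=0$, it follows that $\zeta\le\nu_2/K$ on $[r,R_1]$. Hence $\Gamma=\nu/\zeta\ge N+2$ at $r$, by \eqref{m}. The bracket is again at least $1$.

Now \eqref{E} and \eqref{flat} give
\[
E\ge P_1(1+\mu X)-C_1P_2\ge cY^{-1/2}(1+YX)-C(X+Y^{-2})>0.
\]
This proves (b).

\textbf{Step 6: proof of (c).} Fix $\lambda$. Since $F_0$ decays like a power of $r$, we have $\theta\le e^{m\lambda}F_0^m<Y^{-1/2}$ for all small $r$. By \eqref{flat}, such points are not flat. Suppose that $d(r)>0$ for a small $r$. Since $Dd\ge Y^{-2}$, we have $d>Y^{-6}$ on $[er,e^2r]$, and therefore $X\ge Y^2$ there. For $r$ below a threshold $r_\lambda$, this contradicts the bounds on $U$. Thus $d\le0$ on $(0,r_\lambda]$. By (a), the same holds for all $\lambda'\le\lambda$.
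\end{proof}

By (c), $U$ extends to $r=0$, and $U(|x|,\lambda)$ is a $C^2$ function on $\overline B_{R_0}\times\R$ with $U_\lambda>0$.

\subsection{The solution stays steeper than the profiles}

Fix an interval $I=[s',s'']\subset(s_0,s_*)$ with $0<s''-s'\le1/2$, and put $p_I=\max_Ip<\kappa$. Choose $\kappa_1\in(p_I,\kappa)$ and set
\[
\beta=\frac{\kappa_1-1}{p_I-1}>1.
\]
Where $U\in I$, identity \eqref{ids} gives $A(U,U_r)\ge c\sigma_0$, with $c$ independent of $R_1$ and $\lambda$. For $s\in I$ and $g\ge1$ we have $A(s,g)\le Cg^{p_I-1}$. By Lemma \ref{le:W}(a), we can now fix $R_1<1$ so small that $B_{2R_1}\subset\Omega$, $W(R_1)<s_*+1/2$, and
\begin{equation}\label{steepU}
U(r,\lambda)\in I\quad\Longrightarrow\quad A(U,U_r)\ge r^{1-\kappa_1}\quad\text{and}\quad U_r\ge r^{-\beta}.
\end{equation}

We turn to the initial function. Let $r_0$ be the radius in Lemma \ref{le:family}(c) for $\lambda=0$. Take $0<\rho<r_0/2$, a level $s_-\in(b(r_0),b(2\rho))$, and $s_+=s_*+1$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$, $\chi'>0$ on $(0,1)$ and $\chi=1$ on $[1,\infty)$. For $0<\rho'\le\rho$ set
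\[
u_0=s_-+(s_+-s_-)\,\chi\Big(\frac{r-\rho}{\rho'}\Big),\qquad r=|x|\le R_1.
\]
Extend $u_0$ to a radial function in $C_c^\infty(\Omega)$ with $|u_0|\le M_0:=|s_0|+|s_*|+1$. Then $u_0>U(\cdot,0)$ on $[0,R_1]$. We choose $\rho'$ so small that, for all $\epsilon\in(0,1]$ and $\lambda\ge0$,
\begin{equation}\label{init}
u_0(r)=U(r,\lambda)\quad\Longrightarrow\quad u_0'(r)\ge U_r(r,\lambda).
\end{equation}
This is possible. If $u_0(r)\le b(r)$, then $U_r=0$. Otherwise $\rho\le r\le2\rho$, and $u_0(r)$ lies in the compact subset $[b(2\rho),W(R_1)]$ of $(s_-,s_+)$. There $U_r\le C(\rho)$ and $u_0'\ge c(\rho)/\rho'$.

Let $u_j$ solve \eqref{reg} with this initial function and $f_j=0$. By uniqueness it is radial.

\begin{Lem}\label{le:steep}
There are $T_0\in(0,T]$, independent of $\rho$, and numbers $\varrho_j\to0$ with the following property. For all large $j$ and all $t\le T_0$, we have $u_j(R_0,t)>s''$, and
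\begin{equation}\label{steep}
\varrho_j\le r\le R_0,\quad u_j(r,t)\in I\quad\Longrightarrow\quad\partial_ru_j\ge r^{-\beta},\quad A_j(u_j,\partial_ru_j)\ge r^{1-\kappa_1}.
\end{equation}
\end{Lem}

\begin{proof}
\textbf{Step 1: the outer boundary.} On the annulus $|r-R_0|\le R_0/2$ consider
\[
\psi=s_+-2M_0\big(2(r-R_0)/R_0\big)^n-C_2t,\qquad 0\le t\le1/C_2.
\]
Let $p_1$ be the exponent in \eqref{struct} for the range of $\psi$, and let $n$ be even with $(n-1)(p_1-1)\ge1$. Then $|\dv\A_j(\psi,\nabla\psi)|$ is bounded independently of $j$ and $C_2$. For large $C_2$ the function $\psi$ is thus a subsolution, and $u_j\ge\psi$. Hence
\[
u_j(R_0,t)>W(R_0)\qquad\text{for }t\le T_0:=\min\{T,1/(2C_2)\}.
\]

\textbf{Step 2: the position in the family.} Fix $\varrho\in(0,R_0)$. By Lemma \ref{le:family}(a) there is $\lambda_1>0$, independent of $\epsilon$, with $U(\varrho,\lambda_1)>s''$. By Lemma \ref{le:family}(c) and \eqref{ode}, $U_r$ is bounded on $[0,R_0]\times[0,\lambda_1]$, uniformly in $\epsilon$. Let $j$ exceed this bound, and use the profiles with parameter $\epsilon_j$. Then
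\[
\dv\A_j(U,\nabla U)=V\ge0\qquad\text{in }B_{R_0}\text{ for }0\le\lambda\le\lambda_1.
\]
By comparison, $u_j\ge U(\cdot,0)$ in $B_{R_0}\times[0,T_0]$.

Near each point where $u_j\le U(r,\lambda_1)$, the relation $u_j=U(r,\Lambda)$ defines a $C^1$ function $\Lambda(r,t)$. Put $Z=\Lambda$ at these points and $Z=\lambda_1$ elsewhere. Then $Z$ is continuous on $[0,R_0]\times[0,T_0]$, with values in $[0,\lambda_1]$. By Step 1, $Z(R_0,t)=\lambda_1$. By \eqref{init}, $Z(\cdot,0)$ is nondecreasing.

Write $v=V/U_\lambda\ge0$. Suppose that $\Lambda(\cdot,t)$ has a local maximum at $r\in[0,R_0)$, with value $\lambda\in[0,\lambda_1]$. Then $U(|x|,\lambda)$ touches $u_j(\cdot,t)$ from above on $\{|x|=r\}$, and the equation gives $\Lambda_t\le v(r,\lambda)$. At a local minimum, likewise, $\Lambda_t\ge v(r,\lambda)$.

\textbf{Step 3: $Z$ is nondecreasing in $r$.} Let $L$ be a Lipschitz constant of $v$ in $\lambda$ on $[0,R_0]\times[0,\lambda_1]$. Suppose that
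\[
e^{-(L+1)t}\big(Z(r_1,t)-Z(r_2,t)\big),\qquad0\le r_1\le r_2\le R_0,\quad0\le t\le T_0,
\]
has a positive maximum. At the maximum $t>0$ and $r_1<r_2<R_0$. Put $Z_i=Z(r_i,t)$. Since $Z_2<\lambda_1$, the point $r_2$ is a local minimum of $\Lambda(\cdot,t)$, and $Z_t(r_2,t)\ge v(r_2,Z_2)\ge0$.

Suppose first that $u_j(r,t)>U(r,\lambda_1)$ for some $r<r_2$. We may take $r_1=r$, and then $Z(r_1,\cdot)=\lambda_1$ near $t$. Maximality in time gives $(L+1)(Z_1-Z_2)\le-Z_t(r_2,t)\le0$, which is false.

Otherwise $Z(\cdot,t)=\Lambda(\cdot,t)$ on $[0,r_2)$, and $r_1$ is a local maximum of $\Lambda(\cdot,t)$. The left time derivative of $Z=\min\{\Lambda,\lambda_1\}$ at $(r_1,t)$ is at most $\max\{\Lambda_t,0\}\le v(r_1,Z_1)$. By Lemma \ref{le:family}(b),
\[
(L+1)(Z_1-Z_2)\le v(r_1,Z_1)-v(r_2,Z_2)\le v(r_2,Z_1)-v(r_2,Z_2)\le L(Z_1-Z_2).
\]
This is false as well. So $Z(\cdot,t)$ is nondecreasing.

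If $\varrho\le r\le R_0$ and $u_j(r,t)\in I$, then $Z<\lambda_1$ at $(r,t)$. Hence $\partial_ru_j=U_r+U_\lambda\Lambda_r\ge U_r$, and \eqref{steepU} gives the inequalities in \eqref{steep}. Since $\varrho$ was arbitrary, we may let $\varrho=\varrho_j$ tend to zero slowly.
\end{proof}

\subsection{Collapse of the front. Proof of Theorem \ref{th:jump}}

The constants below do not depend on $\rho$. Let $t\le T_0$. By Lemma \ref{le:steep}, on $[\varrho_j,R_0]$ the function $u_j(\cdot,t)$ crosses the levels of $I$ only upward. So there is $\mathcal R_j=\mathcal R_j(t)\in[\varrho_j,R_0)$ such that $u_j<s''$ on $[\varrho_j,\mathcal R_j)$ and $u_j\ge s''$ on $[\mathcal R_j,R_0]$. Since $s''-s'\le1/2$, the slope bound in \eqref{steep} shows that
\begin{equation}\label{thin}
u_j\le s'\qquad\text{for }\varrho_j\le r\le\mathcal R_j-\tfrac12\mathcal R_j^{\beta}.
\end{equation}
Consequently, the function $\mathcal M_j(t)=\int_{B_{R_0}}(s''-u_j)_+\,dx$ satisfies
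\begin{equation}\label{mass}
c\,\mathcal R_j^N-C\varrho_j^N\le\mathcal M_j\le C\mathcal R_j^N.
\end{equation}

Integrate the equation over each component of $B_{R_0}\cap\{u_j(\cdot,t)<s''\}$. The components are annuli or a ball, and the outward flux $\Phi_j$ through each boundary sphere is nonnegative. Thus $\mathcal M_j$ is nonincreasing. If $\mathcal R_j>\varrho_j$, the flux through the sphere of radius $\mathcal R_j$ is estimated by \eqref{steep}. For a.e. such $t$,
\[
\mathcal M_j'\le-c\,\mathcal R_j^{N-\kappa_1}\le-c\,\mathcal M_j^{1-\kappa_1/N}.
\]

By Section \ref{sec:ex}, $u_j$ converges to the entropy solution $u$ in $C([0,T];L^1(\Omega))$. Hence $\mathcal M_j^{1/N}$ converges uniformly to a continuous nonincreasing function $R(t)$, and
\[
R(t_2)^{\kappa_1}\le R(t_1)^{\kappa_1}-c(t_2-t_1)\qquad\text{if }t_1<t_2\le T_0\text{ and }R(t_2)>0.
\]
We have $0<R(0)\le C\rho$. For small $\rho$, the function $R$ therefore has a first zero $T_*\in(0,T_0)$, and
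\begin{equation}\label{time}
T_*-t\le CR(t)^{\kappa_1}\qquad\text{for }t<T_*.
\end{equation}
The equality $R(T_*)=0$ means that $u(\cdot,T_*)\ge s''$ a.e. in $B_{R_0}$. By \eqref{mass}, all limit points of $\mathcal R_j(t)$ lie in $[cR(t),CR(t)]$. Hence \eqref{thin} gives $u(\cdot,t)\le s'$ a.e. in $B_{cR(t)}$ for every $t<T_*$. This proves the first assertion.

Now assume \eqref{nostrong}. Choose $p_I$ close to $p^-$ and $\kappa_1$ close to $\min\{p^+,N\}$, so that
\begin{equation}\label{exp}
\kappa_1-1+\beta=\frac{(\kappa_1-1)p_I}{p_I-1}>N.
\end{equation}
Let $S(t)=B_{R_0}\cap\{s'<u(\cdot,t)<s''\}$. By \eqref{thin} and Fatou's lemma, $|S(t)|\le CR(t)^{N-1+\beta}$. The integral of $\min\{(s''-u)_+,\,s''-s'\}$ over $B_{R_0}$ is at least $cR(t)^N$ at a time $t<T_*$, and it vanishes at $T_*$. If $u_t\in L^2(Q_T)$, then H\"older's inequality, the monotonicity of $R$ and \eqref{time} give
\[
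cR(t)^N\le\int_t^{T_*}\!\!\int_{S(\tau)}|u_t|\,dx\,d\tau\le C\|u_t\|_{2,Q_T}\,R(t)^{(\kappa_1+N-1+\beta)/2}.
\]
As $t\uparrow T_*$ we have $R(t)\downarrow0$, and this contradicts \eqref{exp}. So $u_t\notin L^2(Q_T)$. A strong solution would be an entropy solution and would coincide with $u$ by Theorem \ref{th:entropy}. Hence there is none. \qed

\begin{thebibliography}{99}
\small

\bibitem{AZ} Yu.~A. Alkhutov, V.~V. Zhikov, H\"older continuity of solutions of parabolic equations with variable nonlinearity exponent, J. Math. Sci. 179 (2011).

\bibitem{ABO} B. Andreianov, M. Bendahmane, S. Ouaro, Structural stability for variable exponent elliptic problems, II: The $p(u)$-Laplacian and coupled problems, Nonlinear Anal. 72 (2010).

\bibitem{AF} S.~B. Angenent, M. Fila, Interior gradient blow-up in a semilinear parabolic equation, Differential Integral Equations 9 (1996).

\bibitem{AR} S.~N. Antontsev, J.~F. Rodrigues, On stationary thermo-rheological viscous flows, Ann. Univ. Ferrara 52 (2006).

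\bibitem{AnS1} S. Antontsev, S. Shmarev, On a class of nonlocal evolution equations with the $p[u(x,t)]$-Laplace operator, Nonlinear Anal. Real World Appl. 56 (2020), 103165.

\bibitem{AnS2} S. Antontsev, S. Shmarev, Nonlocal evolution equations with $p[u(x,t)]$-Laplacian and lower-order terms, J. Elliptic Parabol. Equ. 6 (2020), 211--237.

\bibitem{AG} D.~G. Aronson, J. Graveleau, A self-similar solution to the focusing problem for the porous medium equation, European J. Appl. Math. 4 (1993).

\bibitem{AS} R. Arora, S. Shmarev, Strong solutions of the double phase parabolic equations with variable growth, arXiv preprint, October 2020.

\bibitem{AS2} R. Arora, S. Shmarev, Existence and regularity results for a class of parabolic problems with double phase flux of variable growth, arXiv:2109.03597.

\bibitem{AS3} R. Arora, S. Shmarev, Global Calder\'on--Zygmund estimates for irregular double-phase evolution problem with non-divergence data, arXiv:2607.04492.

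\bibitem{Ba} V. Barbu, Nonlinear Differential Equations of Monotone Types in Banach Spaces, Springer, 2010.

\bibitem{Be} Ph. B\'enilan, \'Equations d'\'evolution dans un espace de Banach quelconque et applications, Th\`ese, Orsay, 1972.

\bibitem{B6} Ph. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre, J.~L. V\'azquez, An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 22 (1995).

\bibitem{BM} L. Boccardo, F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, Nonlinear Anal. 19 (1992).

\bibitem{BD} V. B\"ogelein, F. Duzaar, H\"older estimates for parabolic $p(x,t)$-Laplacian systems, Math. Ann. 354 (2012).

\bibitem{CO} M. Chipot, H.~B. de Oliveira, Some results on the $p(u)$-Laplacian problem, Math. Ann. 375 (2019).

\bibitem{CKS} M. Colombo, S. Kim, H. Shahgholian, A transmission problem with $(p,q)$-Laplacian, arXiv:2106.07315.

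\bibitem{FL} M. Fila, J. Lankeit, Continuation beyond interior gradient blow-up in a semilinear parabolic equation, arXiv:1902.01127.

\bibitem{Ga} V.~A. Galaktionov, Geometric Sturmian Theory of Nonlinear Parabolic Equations and Applications, Chapman \& Hall/CRC, 2004.

\bibitem{GG} M. Ghisi, M. Gobbino, Higher order Glaeser inequalities and optimal regularity of roots of real functions, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 12 (2013).

\bibitem{IL} H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, J. Differential Equations 83 (1990).

\bibitem{KMS} W. Kim, K. Moring, L. S\"arki\"o, H\"older regularity for degenerate parabolic double-phase equations, J. Differential Equations 434 (2025).

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, N.~N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., 1968.

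\bibitem{LU} O.~A. Ladyzhenskaya, N.~N. Ural'tseva, Linear and Quasilinear Elliptic Equations, Academic Press, 1968.

\bibitem{SS} A. Sen, J. Siltakoski, Lipschitz regularity for parabolic double phase equations with gradient nonlinearity, arXiv:2508.16391.

\bibitem{Si} J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987).

\bibitem{Zh} V.~V. Zhikov, On some variational problems, Russian J. Math. Phys. 5 (1997).

\end{thebibliography}

\end{document}
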